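# From LTL to Real-Time Monitorability: Tight Bounds without Building the Monitor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A property is monitorable if every finite execution can be continued to one that receives a definite verdict. The standard test builds the monitor and inspects it. For Linear Temporal Logic (LTL) and its robust variant rLTL, the monitor has doubly exponential size, and Diekert, Muscholl, and Walukiewicz left the complexity of LTL monitorability open between PSPACE and EXPSPACE. For real-time properties, a deterministic timed monitor need not exist at all.

We show that the monitor is not needed. Monitorability is PSPACE-complete for LTL and rLTL, and for every monitorable formula one word of singly exponential length forces a verdict after every prefix. Given Büchi automata of size $N$ for a property and its complement, monitorability is decidable in space $O(\log^6N)$. This extends the PSPACE bound to logics with past and fixpoint operators. Finally, we prove that real-time monitorability is decidable for Metric Interval Temporal Logic (MITL) and for timed Büchi automata given together with their complements. The first problem is EXPSPACE-complete and the second is PSPACE-complete.

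## 1 Introduction

A runtime monitor reads an execution and reports as soon as the observed prefix determines whether the specification holds [8]. This moment may never come. Suppose a drone has to be stable infinitely often. No finite flight confirms or refutes this, so the monitor answers "?" forever. A prefix after which no verdict is possible is called *ugly*, and a specification without ugly prefixes is *monitorable* [8, 24].

Mascle et al. [22] showed that monitorability depends strongly on the semantics. Of 97 benchmark formulas, 43 are unmonitorable in LTL, while all are monitorable in robust LTL. They also showed that neither kind of monitorability implies the other, so each specification has to be tested. Their test constructs a Moore machine of doubly exponential size and searches it for an uninformative sink. For real-time requirements, which they single out for future work, this method is unavailable, because MITL cannot be translated into deterministic timed automata [21].

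This paper determines what the test really costs.

| Specification | Previous bounds | This paper |
|---|---|---|
| LTL, rLTL | PSPACE-hard, in EXPSPACE | PSPACE-complete |
| LTL with past, linear-time $\mu$-calculus | PSPACE-hard, in EXPSPACE | PSPACE-complete |
| Büchi automata for property and complement | in PSPACE | space $O(\log^6N)$ |
| $\mathrm{MITL}_{0,\infty}$ | decidability unknown | PSPACE-complete |
| MITL | decidability unknown | EXPSPACE-complete |
| Timed Büchi automata for property and complement | decidability unknown | PSPACE-complete |

For each logic in the table, monitorability therefore has the same complexity as satisfiability. In contrast, deciding whether an LTL formula *ever* yields a verdict is EXPSPACE-complete.

The proofs rest on three ideas. First, an LTL formula is evaluated deterministically from right to left, so an ugly prefix can be detected by following just two possible futures (Section 3). Second, when this determinism is missing, a communication protocol turns complementary automata into a small linear representation, in which undecided prefixes can be counted (Section 4). Third, a sufficiently long pause erases all timing information and never destroys a verdict (Section 5).

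### Related Work

Monitorability goes back to Pnueli and Zaks [24] and Bauer et al. [8]. Bauer [7] claimed that it is in PSPACE for LTL. His algorithm relies on a polynomial-space test for LTL liveness, a problem later shown to be EXPSPACE-complete [14, 18]. Diekert et al. [14] established PSPACE-hardness and membership in EXPSPACE, and posed the exact complexity as an open problem. Bollig's recent notes [9] report the same gap. Peled and Havelund [23] state EXPSPACE-completeness, by a reduction from liveness. Such a reduction works for *weak* monitorability (Proposition 1), but Theorem 2 rules it out for the absence of ugly prefixes.

Diekert et al., following Staiger, observed that monitorability amounts to the existence of a reset word for the monitor. We instead synchronize the exponentially smaller tableau, whose backward determinism is well known (see [11]). The tools for this come from synchronizing automata: merging pairs [12] and minimal images [1].

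For a single Büchi automaton, monitorability is PSPACE-complete [14]. Our algorithm for complementary automata uses the protocol of Aho, Ullman, and Yannakakis [2], in the form given in [19], and the link between density and forbidden factors studied by Sin'ya [25]. Linear algebra has been applied to forbidden factors of unambiguous automata by Kiefer and Mascle [17]. Our automata may be arbitrarily ambiguous.

Grosen et al. [16] proved timed monitorability decidable for deterministic timed Muller automata and undecidable for nondeterministic timed Büchi automata. Neither result covers MITL or complementary pairs of automata, which are the inputs of their monitoring algorithm [15]. Amara et al. [6] characterize fragments of timed logics under a different notion of monitorability, which requires every violation, or every satisfaction, to be detected.

## 2 Specifications and Monitorability

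We assume that the reader knows LTL and Büchi automata. For formulas, the alphabet is $\Sigma=2^P$, where $P$ is the set of propositions that occur. Formulas are stored with shared subformulas, and $|\varphi|$ counts distinct subformulas. LTL satisfiability is PSPACE-complete and decidable in time $2^{O(|\varphi|)}$ [26].

One definition covers the Boolean, robust, and timed settings.

**Definition 1.** A *specification* consists of a monoid $M$ of prefixes, a nonempty set $\Omega$ of traces on which $M$ acts from the left, and a valuation $V\colon\Omega\to B$. Here $B$ is a finite set with two distinguished elements $\bot\neq\top$.

A prefix $u$ is *undecided* if $V(u\Omega)$ contains both $\bot$ and $\top$, and *decided* otherwise. It is *ugly* if $uv$ is undecided for every $v\in M$. The specification is *monitorable* if it has no ugly prefix, and *weakly monitorable* if it has a decided prefix.

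Since $uv\Omega\subseteq u\Omega$, extensions of decided prefixes are decided.

In discrete time, $M=\Sigma^*$ and $\Omega=\Sigma^\omega$. For LTL, $V$ is the Boolean truth value. For rLTL [27], we have $B=\{0000,0001,0011,0111,1111\}$ with $\bot=0000$ and $\top=1111$. The monitor of [22] outputs "?" for each bit that is not constant on $V(u\Omega)$. Only $1111$ starts with $1$ and only $0000$ ends with $0$, so the output is $????$ exactly on undecided prefixes. Thus Definition 1 agrees with rLTL monitorability as introduced in [22].

We need two facts about rLTL, both from [22, Section 2].

**Remark 1.**

1. The four bits of an rLTL formula $\varphi$ are the truth values of LTL formulas $\mathrm{ltl}(1,\varphi),\dots,\mathrm{ltl}(4,\varphi)$. These have size $O(|\varphi|)$ and are computable in polynomial time.
2. If an implication-free LTL formula $\psi$ is read as an rLTL formula, its first bit is its LTL truth value. Robust negation sends $1111$ to $0000$ and all other values to $1111$. Hence $\neg\neg\psi$ has robust value $\top$ on the models of $\psi$ and $\bot$ elsewhere.

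By the second item, all our lower bounds for LTL carry over to rLTL.

## 3 Monitorability of LTL and Robust LTL

A monitor records what matters about the past. We work with what matters about the future, which can be exponentially less.

**Definition 2.** A *type map* is a surjection $\mathrm{tp}\colon\Omega\to T$ onto a finite set such that $\mathrm{tp}(\sigma)=\mathrm{tp}(\sigma')$ implies $V(\sigma)=V(\sigma')$ and $\mathrm{tp}(u\sigma)=\mathrm{tp}(u\sigma')$ for all $u\in M$.

For a type $\tau$, both $V(\tau)$ and $u\tau$ are then well defined, and $V(u\Omega)=V(uT)$. The *pair graph* has vertex set $T\times T$ and an edge from $(\tau_0,\tau_1)$ to $(u\tau_0,u\tau_1)$ for every $u\in M$. A pair is *recurrent* if it can be reached from every pair that it reaches.

**Theorem 1.** *A specification with a type map is unmonitorable if and only if there is a recurrent pair $(\tau_0,\tau_1)$ with $V(\tau_0)=\bot$ and $V(\tau_1)=\top$.*

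The proof uses the following lemma. Call $w\in M$ *deciding* if $xw$ is decided for every $x\in M$. Extensions of deciding prefixes are deciding.

**Lemma 1.** *Consider a specification with a type map, and let $w\in M$ minimize $|wT|$. Then $xwyT=xwT$ for all $x,y\in M$. If the specification is monitorable, then $w$ is deciding.*

*Proof.* We have $wyT\subseteq wT$, and minimality forces equality. Applying $x$ gives the first claim. If the specification is monitorable, then for every $x$ some $xwy$ is decided. As $V(xwT)=V(xwyT)$, so is $xw$. ∎

*Proof of Theorem 1.* Fix $w$ as in Lemma 1.

Let $(\tau_0,\tau_1)$ be a recurrent pair with values $\bot$ and $\top$. It is reachable from $(w\tau_0,w\tau_1)$, so some $x$ satisfies $xw\tau_i=\tau_i$ for $i=0,1$. Then $\tau_0,\tau_1\in xwT=xwyT$ for every $y$. Hence $xw$ is ugly.

Conversely, let $u$ be ugly. Put $z=uw$ and $H=zT$. Since $z$ is undecided, $H$ contains types $\tau_0,\tau_1$ with values $\bot,\top$. For any $s\in M$, Lemma 1 gives
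$$zsH=uw(sz)T=uwT=H.$$
So $zs$ permutes the finite set $H$, and some power $(zs)^k$ with $k\ge1$ fixes $H$ pointwise. The prefix $(zs)^{k-1}z$ therefore leads from $(s\tau_0,s\tau_1)$ back to $(\tau_0,\tau_1)$. Thus this pair is recurrent. ∎

We now apply the criterion to formulas. Let $\Phi$ be the set of subformulas of an LTL formula $\varphi$. For an rLTL formula, take the subformulas of the four formulas in Remark 1. Define
$$\mathrm{tp}(\sigma)=\{\psi\in\Phi\mid\sigma\models\psi\},$$
and let $T$ be the image of this map. The set $\mathrm{tp}(a\sigma)$ can be computed bottom-up from the letter $a$ and $\mathrm{tp}(\sigma)$:

- $\bigcirc\psi$ belongs to it if and only if $\psi\in\mathrm{tp}(\sigma)$.
- $\psi_1\mathbin{\mathbf U}\psi_2$ belongs to it if and only if $\psi_2$ does, or $\psi_1$ does and $\psi_1\mathbin{\mathbf U}\psi_2\in\mathrm{tp}(\sigma)$.

Propositions, Boolean connectives, and the derived temporal operators are handled in the obvious way. Hence $\mathrm{tp}$ is a type map.

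**Example 1.** For the drone specification $\Box\Diamond s$, take $\tau_0=\{s,\Diamond s\}$ and $\tau_1=\{s,\Diamond s,\Box\Diamond s\}$. Prepending letters changes only whether $s$ is present, and the letter $\{s\}$ restores the pair. So the pair is recurrent and the formula is unmonitorable.

Under the robust semantics, the value $0000$ means that $s$ never holds. Once $\{s\}$ has been prepended, no further prefix restores this value. So the robust formula is monitorable.

**Theorem 2.** *Monitorability of LTL formulas and of rLTL formulas is PSPACE-complete. It is decidable in time $2^{O(|\varphi|)}$.*

*Proof.* A set $\tau\subseteq\Phi$ lies in $T$ exactly if $\bigwedge_{\psi\in\tau}\psi\wedge\bigwedge_{\psi\in\Phi\setminus\tau}\neg\psi$ is satisfiable. For reachability in the pair graph, the edges given by single letters suffice. Vertices have $O(|\varphi|)$ bits, and the successor under a letter is computable in polynomial time. By Savitch's theorem, reachability is decidable in polynomial space.

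We enumerate the pairs with values $(\bot,\top)$. For each, we enumerate all pairs reachable from it and test whether they reach it again. By Theorem 1, this decides monitorability in polynomial space. Building the graph explicitly gives the time bound. The same algorithm applies when atomic formulas are the letters of a given alphabet, as in [14].

Hardness is known [14], but we will reuse the following reduction. Given $\psi$ and a fresh proposition $p$, consider
$$\Diamond\psi\wedge\Box\Diamond p.\tag{1}$$
If $\psi$ is unsatisfiable, every prefix is decided. Otherwise every prefix is undecided. A model of $\psi$ with $p$ added everywhere is a satisfying continuation, and $\emptyset^\omega$ is a violating one. ∎

The size of the monitor only guarantees that a verdict is at most doubly exponentially many steps away. For monitorable formulas it is always much closer.

**Theorem 3.** *For every LTL or rLTL formula $\varphi$ there is a word $w$ of length $2^{O(|\varphi|)}$ such that, for all $u$ and $v$, the monitor gives the same output on $uw$ and $uwv$. If $\varphi$ is monitorable, then $w$ is deciding. There are monitorable formulas of size $O(k)$ with no decided prefix shorter than $2^k$.*

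*Proof.* Start with $w=\varepsilon$. As long as some word maps two distinct elements of $wT$ to the same type, choose a shortest such word $x$ and replace $w$ by $xw$. The word $x$ describes a simple path of letter edges in the pair graph, so $|x|\le|T|^2$. Each round shrinks $wT$, so in the end $|w|\le|T|^3$.

Every word $z$ is now injective on $wT$, whence $|zT|\ge|zwT|=|wT|$. Thus $w$ minimizes $|wT|$. The output on a prefix $u$ depends only on $V(uT)$, so Lemma 1 proves the first two claims.

For the last claim, read propositions $c_1,\dots,c_k$ as a binary counter. Let $\mathit{zero}$ and $\mathit{max}$ say that all are false and all are true, respectively, and let
$$\mathit{inc}=\bigwedge_{i\le k}\Bigl(\bigcirc c_i\leftrightarrow\bigl(c_i\oplus\textstyle\bigwedge_{j<i}c_j\bigr)\Bigr).$$
The formula $\Diamond(\mathit{zero}\wedge(\mathit{inc}\mathbin{\mathbf U}\mathit{max}))$ has $O(k)$ distinct subformulas. Appending a full count to any prefix guarantees satisfaction, so the formula is monitorable. If $|u|<2^k$, then $u\emptyset^\omega$ violates it, so $u$ is undecided. ∎

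For comparison, we record the complexity of the weak notion. It follows directly from known results.

**Proposition 1.** *Weak monitorability of LTL and rLTL formulas is EXPSPACE-complete.*

*Proof.* For the upper bound, guess a decided word $u$ from right to left while storing $uT$. For the lower bound, let $p$ be fresh. Every prefix has an extension violating $\psi\wedge\Box\Diamond p$. So this formula has a decided prefix exactly if some prefix has no extension satisfying $\psi$. This says that $\psi$ is not a liveness property, which is EXPSPACE-hard to decide [14, 18]. ∎

One might try to transfer this hardness to monitorability by passing from $\psi$ to $\Diamond\psi$. This fails because the eventually operator can create verdicts. For example, $\psi=(s\leftrightarrow\Box\Diamond s)$ has no decided prefix, yet $\Diamond\psi$ is valid.

## 4 Monitorability of Complementary Büchi Automata

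With past operators, the subformulas true of a suffix no longer form a type map. We now give an algorithm that uses no syntax. Its input is the result of the first step of the monitor constructions in [8, 22]: a nondeterministic Büchi automaton $\mathcal A_\beta$ with language $V^{-1}(\beta)$ for each $\beta\in B$. In the Boolean case, these are automata for the property and its complement. That their languages partition $\Sigma^\omega$ is a promise, which the algorithm does not check.

**Theorem 4.** *Given such automata, of total size $N$ including the alphabet, monitorability is decidable in deterministic space $O(\log^6N)$.*

For $L\subseteq\Sigma^*$, let $d_k=|L\cap\Sigma^k|/|\Sigma|^k$. The *density* of $L$ is $\delta(L)=\lim_n\frac1n\sum_{k<n}d_k$. It exists for regular $L$, since a deterministic automaton reading random letters is a finite Markov chain. The theorem rests on the following lemma about nondeterministic finite automata (NFAs).

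**Lemma 2.** *Given NFAs for $L$ and $\Sigma^*\setminus L$ of total size $N$, one can decide whether $\delta(L)=0$ in space $O(\log^6N)$.*

*Proof.* We proceed in three steps. We first represent words by vectors of quasi-polynomial dimension, then use these vectors to count words, and finally read off the density. We use that determinants, ranks, and solvability of linear systems for integer matrices of bit size $m$ are computable in space $O(\log^2m)$ [3, 13].

**Step 1: Vectors for words.** Let $J_1$ be the set of pairs of states of the NFA for $L$, and $J_0$ the set of pairs of states of the other NFA. For $j=(p,q)$ in either set, define:

- $X_j$, the set of words labeling a path from $p$ to $q$;
- $Y_j$, the set of pairs $(x,y)$ such that $x$ leads from an initial state to $p$ and $y$ leads from $q$ to a final state.

Then $xwy\in L$ exactly if $(w,(x,y))\in X_j\times Y_j$ for some $j\in J_1$. The same holds for the complement and $J_0$. Consequently,
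$$X_i\cap X_j=\emptyset\quad\text{or}\quad Y_i\cap Y_j=\emptyset\qquad\text{for all }i\in J_0,\ j\in J_1.\tag{2}$$

Suppose Alice knows $w$ and Bob knows $(x,y)$. Following [2, 19], they start with $Z=J_1$ and repeat this round.

1. If $Z=\emptyset$, they stop with output $0$.
2. Alice looks for $i\in J_0$ such that $w\in X_i$ and the set $\{j\in Z\mid X_i\cap X_j\ne\emptyset\}$ has at most $|Z|/2$ elements. If there is one, she announces the least such $i$, this set replaces $Z$, and a new round begins. Otherwise she passes.
3. Bob does the same with $(x,y)$ and the sets $Y_i$. If he also passes, they stop with output $1$.

Each announcement at least halves $Z$, so there are $O(\log N)$ rounds. If $xwy\in L$, an index $j\in J_1$ witnessing this is never removed, so the output is $1$. If $xwy\notin L$, take a witness $i\in J_0$. By (2), the two subsets of $Z$ associated with $i$ are disjoint, so one has at most $|Z|/2$ elements. Hence the players never both pass, and the output is $0$.

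Encode complete transcripts injectively by strings of $\ell=O(\log^2N)$ bits, where $D=2^\ell\ge N$. For $t\in\{0,1\}^\ell$, put $f_t(w)=1$ if $t$ encodes a transcript with output $1$ in which each move of Alice is the one prescribed by $w$ and the earlier moves. Otherwise put $f_t(w)=0$. Define $g_t(x,y)$ likewise for Bob. Exactly one complete transcript is consistent with both players. Writing $\kappa$ for the indicator function of $L$, we get
$$\kappa(xwy)=\sum_t f_t(w)\,g_t(x,y).\tag{3}$$

The vector $f(w)\in\{0,1\}^D$ is computable in space $O(\log^2(N+|w|))$. The set $Z$ need not be stored, because membership in it can be recomputed from the earlier announcements in $t$. The tests $X_i\cap X_j\neq\emptyset$, $Y_i\cap Y_j\neq\emptyset$, and $w\in X_i$ are reachability questions in product graphs.

**Step 2: Counting.** Extend $\kappa$ and $f$ linearly to the algebra $\mathbb Q\langle\Sigma\rangle$ of finite rational combinations of words. Write $F\equiv F'$ if $\kappa(xFy)=\kappa(xF'y)$ for all words $x,y$. This relation is compatible with linear combinations and products. By (3),
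$$f(F)=f(F')\quad\text{implies}\quad F\equiv F'.\tag{4}$$

Let $G$ be the sum of all letters, so that $\kappa(G^k)=|L\cap\Sigma^k|$. For each $k\le2D$ we compute a combination $G_k\equiv G^k$ of at most $D$ words of length $k$. Stage $h$ outputs the list $G_0,\dots,G_{2^h}$. Stage $0$ outputs $G_0=\varepsilon$ and $G_1=G$.

To obtain a new entry $G_k$, expand
$$G_{\lfloor k/2\rfloor}G_{\lceil k/2\rceil}=\sum_r c_rw_r,$$
which has at most $D^2$ terms. Keep those $w_r$ for which $f(w_r)$ is not spanned by the preceding vectors. At most $D$ words are kept. Let $G_k$ be the unique combination of them with $f(G_k)=\sum_rc_rf(w_r)$. By (4) and induction, $G_k\equiv G^k$.

Write each $G_k$ over a common denominator, and let $b_h$ bound the bit length of the integers at stage $h$. The coefficients are found by Cramer's rule from a nonsingular $0/1$-matrix of order at most $D$, whose minors have $O(D\log D)$ bits. Hence $b_{h+1}\le2b_h+O(D\log D)$. We stop at stage $\ell+1$, so all lists have size $D^{O(1)}$.

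Each stage is therefore computable from its predecessor in space $O(\log^2D)$. We compose the stages by recomputing bits of earlier lists on demand. This takes space $O(\log^3D)=O(\log^6N)$ and yields $d_k=\kappa(G_k)/|\Sigma|^k$ for all $k\le2D$.

**Step 3: Density.** For a polynomial $Q=\sum_jc_j\lambda^j$, let $Qd$ denote the sequence $(\sum_jc_jd_{i+j})_{i\ge0}$. Its averages converge to $Q(1)\delta(L)$.

Put $E=G/|\Sigma|$. The $D+1$ vectors $f(E^0),\dots,f(E^D)$ are linearly dependent. By (4), some nonzero $Q$ of degree at most $D$ satisfies $Q(E)\equiv0$. Then $(Qd)_i=\kappa(E^iQ(E))=0$ for all $i$. Let $Q_0$ be a nonzero rational polynomial of least degree with $Q_0d=0$.

We claim that $\delta(L)=0$ if and only if the following system has a rational solution:
$$\sum_{j=0}^Dc_j=1,\qquad\sum_{j=0}^Dc_jd_{i+j}=0\quad(0\le i<D).\tag{5}$$

Let $Q$ be given by a solution. The sequence $Qd$ satisfies the recurrence $Q_0$, of order at most $D$, and its first $D$ terms vanish. So $Qd=0$, and $\delta(L)=Q(1)\delta(L)=0$.

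Conversely, let $\delta(L)=0$. If $Q_0=(\lambda-1)Q_1$, then $Q_1d$ is constant, with value $Q_1(1)\delta(L)=0$. This contradicts the minimality of $Q_0$. Hence $Q_0(1)\ne0$, and $Q_0/Q_0(1)$ solves (5).

The system has size $D^{O(1)}$, so testing it stays within the space bound. ∎

*Proof of Theorem 4.* Let $U$ be the set of undecided words. For every state $q$ from which some word is accepted, fix an ultimately periodic word $\sigma_q$ accepted from $q$, with stem and period of length at most $N$. If an accepting run on $u\sigma$ is in state $q$ after $u$, then the same automaton accepts $u\sigma_q$. Therefore
$$U=\bigcup_{p,q}L_{p,q},\qquad\text{where }L_{p,q}=\{u\mid V(u\sigma_p)=\bot\text{ and }V(u\sigma_q)=\top\}.$$

The language $\{u\mid V(u\sigma_p)=\beta\}$ is accepted by $\mathcal A_\beta$, read as an NFA whose final states are those from which $\sigma_p$ is accepted. So $L_{p,q}$ has an NFA with at most $N^2$ states. Its complement is
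$$\bigcup_{\beta\ne\bot}\{u\mid V(u\sigma_p)=\beta\}\ \cup\ \bigcup_{\beta\ne\top}\{u\mid V(u\sigma_q)=\beta\},$$
which has an NFA with at most $2N$ states. All these objects are computable by reachability tests in space $O(\log^2N)$. Since $\delta(U)=0$ exactly if all $\delta(L_{p,q})$ vanish, Lemma 2 decides whether $\delta(U)=0$.

It remains to show that this is equivalent to monitorability. An ugly prefix $u$ gives $\delta(U)\ge|\Sigma|^{-|u|}$. For the converse, note that sending $\sigma$ to the set of all states from which it is accepted is a type map. If the specification is monitorable, Lemma 1 provides a deciding word $w$, which we may take nonempty. No word of $U$ contains $w$ as a factor. So the proportion of words of length $k$ in $U$ is at most $(1-|\Sigma|^{-|w|})^{\lfloor k/|w|\rfloor}$, which tends to $0$. ∎

**Corollary 1.** *If a logic is closed under negation and has a polynomial-space translation into Büchi automata, then its monitorability problem is in PSPACE.*

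*Proof.* The automata for $\varphi$ and $\neg\varphi$ have size $N\le2^{\mathrm{poly}(|\varphi|)}$. Run the algorithm of Theorem 4, recomputing bits of its input on demand. ∎

This applies to LTL with past operators [20] and to the linear-time $\mu$-calculus, with or without past [28]. These logics contain LTL, so their monitorability problems are PSPACE-complete.

## 5 Real-Time Monitorability

A *timed word* is a sequence of events $(d,a)\in\mathbb R_{\ge0}\times\Sigma$, where $d$ is the delay since the previous event or, for the first event, since time $0$. Let $M$ consist of the finite timed words under concatenation, and $\Omega$ of the infinite ones whose total delay diverges. Definition 1 then gives the strong and weak monitorability of Grosen et al. [16]. They do not impose divergence. Our reductions are valid under either convention, since divergence matters only inside the satisfiability and emptiness procedures that we call.

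### 5.1 Inserting Pauses

In general, a real-time specification has no type map, because the exact times of upcoming events matter. We repair this by changing the monoid.

Fix $C\in\mathbb N$. For nonempty $u$ and $v$, let $u\circ v$ be the concatenation in which the first delay of $v$ is increased by $C+1$. Here $v$ may be finite or infinite. Put $u\circ\varepsilon=u$ and $\varepsilon\circ v=v$. This operation is associative, so it defines a second monoid acting on $\Omega$. With the same valuation, we obtain the *paused specification*. We call its decided prefixes *$\circ$-decided*.

**Lemma 3.** *A timed specification is monitorable if and only if its paused specification is. The same holds for weak monitorability.*

*Proof.* Fix an event $e$. A decided prefix $u$ is $\circ$-decided, since every $u\circ\sigma$ extends $u$. If $u$ is $\circ$-decided, then $u\circ e$ is decided, since $(u\circ e)\sigma=u\circ(e\sigma)$. This settles the weak case.

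Now let $u$ be arbitrary. If the original specification is monitorable, some $(u\circ e)v=u\circ(ev)$ is decided, and hence $\circ$-decided. If the paused specification is monitorable, some $u\circ v$ is $\circ$-decided, and then $u\circ v\circ e$ is a decided extension of $u$. ∎

From now on, $C$ is the largest constant in the input.

### 5.2 Metric Interval Temporal Logic

MITL formulas are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\bigcirc_I\varphi\mid\varphi\mathbin{\mathbf U_I}\varphi,$$
where $I$ is a nonsingular interval with endpoints in $\mathbb N\cup\{\infty\}$, written in binary. An omitted interval is $[0,\infty)$. In $\mathrm{MITL}_{0,\infty}$, every interval contains $0$ or is unbounded.

We use the pointwise semantics, as in [16]. The formula $\bigcirc_I\psi$ holds at event $i$ if event $i+1$ satisfies $\psi$ and has its delay in $I$. The formula $\psi_1\mathbin{\mathbf U_I}\psi_2$ holds at $i$ if some event $k\ge i$ satisfies $\psi_2$, the time from $i$ to $k$ lies in $I$, and all events $j$ with $i\le j<k$ satisfy $\psi_1$. A word satisfies a formula if its first event does.

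Satisfiability is EXPSPACE-complete for MITL and PSPACE-complete for $\mathrm{MITL}_{0,\infty}$. More precisely, the translation into timed automata decides MITL satisfiability in space polynomial in $|\varphi|$ and the value of $C$ (see [5], and [10] for the pointwise semantics).

**Theorem 5.** *Monitorability is EXPSPACE-complete for MITL and PSPACE-complete for $\mathrm{MITL}_{0,\infty}$. Weak monitorability is EXPSPACE-complete for both.*

*Proof.* Let $\Phi$ contain the subformulas of $\varphi$, together with $\psi_1\mathbin{\mathbf U}\psi_2$ for each subformula $\psi_1\mathbin{\mathbf U_I}\psi_2$. Define $\mathrm{tp}$ and $T$ as in Section 3. We show that $\mathrm{tp}$ is a type map for the paused specification, and that its pair graph can be computed by satisfiability queries.

Take a fresh proposition $m$. A *marked copy* of a nonempty finite word $u$ is any infinite timed word that starts with $u$, with $m$ added to each of these events, and has $m$ false afterwards. The models of $\mu=m\wedge(m\mathbin{\mathbf U}\Box\neg m)$ are exactly the marked copies.

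For $\tau\in T$ and $\psi\in\Phi$, define $\psi^\tau$ inductively. The translation fixes propositions and commutes with Boolean connectives. Writing $[\cdot]$ for the truth constant of a condition, put
$$\begin{aligned}
(\bigcirc_I\psi)^\tau&=\bigcirc_I(m\wedge\psi^\tau)\ \vee\ \bigl(\bigcirc\neg m\wedge[I\text{ is unbounded and }\psi\in\tau]\bigr),\\
(\psi_1\mathbin{\mathbf U_I}\psi_2)^\tau&=\bigl(\psi_1^\tau\mathbin{\mathbf U_I}(m\wedge\psi_2^\tau)\bigr)\ \vee\ \bigl(\Box(m\to\psi_1^\tau)\wedge[I\text{ is unbounded and }\psi_1\mathbin{\mathbf U}\psi_2\in\tau]\bigr).
\end{aligned}$$

Let $\mathrm{tp}(\sigma)=\tau$, let $\hat u$ be a marked copy of $u$, and let $i$ be an event of $u$. We claim that
$$u\circ\sigma,i\models\psi\quad\Longleftrightarrow\quad\hat u,i\models\psi^\tau.\tag{6}$$
The proof is by induction on $\psi$, and only the temporal cases need an argument. In each, the first disjunct describes a witnessing event inside $u$. An event of $\sigma$ lies more than $C$ time units after $i$, so its distance from $i$ belongs to $I$ exactly if $I$ is unbounded. It also satisfies the same formulas in $u\circ\sigma$ as in $\sigma$. For unbounded $I$, the next operator thus has a witness in $\sigma$ exactly if $i$ is the last event of $u$ and $\sigma\models\psi$. The until operator has one exactly if $\psi_1$ holds from $i$ to the end of $u$ and $\sigma\models\psi_1\mathbin{\mathbf U}\psi_2$. These are the second disjuncts, which proves (6).

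By (6), $\mathrm{tp}(u\circ\sigma)$ depends only on $u$ and $\tau$, so $\mathrm{tp}$ is a type map. Moreover, $u$ sends $\tau$ to $\rho$ exactly if $\hat u$ satisfies
$$\theta_{\tau,\rho}=\bigwedge_{\psi\in\rho}\psi^\tau\wedge\bigwedge_{\psi\in\Phi\setminus\rho}\neg\psi^\tau.$$
Thus $(\tau_0,\tau_1)$ reaches $(\rho_0,\rho_1)$ if and only if the pairs are equal or $\mu\wedge\theta_{\tau_0,\rho_0}\wedge\theta_{\tau_1,\rho_1}$ is satisfiable. Membership in $T$ is a satisfiability query as before.

By Lemma 3 and Theorem 1, monitorability is therefore decidable in polynomial space with a satisfiability oracle. All queries have size $O(|\varphi|)$ and use only the intervals of $\varphi$ and $[0,\infty)$. This gives both upper bounds. Reduction (1) applies to both logics and gives the lower bounds.

A nonempty $\circ$-decided prefix exists exactly if one of $\mu\wedge\bigwedge_{\tau\in T}\varphi^\tau$ and $\mu\wedge\bigwedge_{\tau\in T}\neg\varphi^\tau$ is satisfiable. These formulas have exponential size and constants at most $C$. So weak monitorability is in EXPSPACE. Hardness follows from Proposition 1, since LTL formulas ignore delays. ∎

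**Remark 2.** Attaching intervals to the next, eventually, and until operators of rLTL, and keeping the bitwise translation of Remark 1, gives a robust real-time logic. The proof applies with $\Phi$ built from the four resulting MITL formulas. So monitorability remains EXPSPACE-complete when robustness and real time are combined.

### 5.3 Complementary Timed Automata

We use timed Büchi automata as in [4, 16]. Transitions read an event, test a conjunction of comparisons between clocks and integers, and reset some clocks. As in Section 4, the input consists of automata $\mathcal A_\beta$ with languages $V^{-1}(\beta)$. Reachability and Büchi nonemptiness can be decided on the region graph, in space polynomial in the size of one vertex, and reachability is PSPACE-hard [4].

**Theorem 6.** *Given timed Büchi automata $\mathcal A_\beta$ whose languages partition $\Omega$, monitorability and weak monitorability are PSPACE-complete.*

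There is an obstacle to using Theorem 1 here. The natural type of a trace is the set of locations from which it is accepted, and deciding which types occur is a question of non-universality, which is undecidable for general timed automata. We therefore use a certificate that asserts only the existence of runs.

*Proof.* For nonempty finite words $x,w$ and an infinite word $\sigma$, we use the following terms.

- $x$ *reaches* $p$ if some run on $x$ from an initial configuration ends in location $p$.
- $p\xrightarrow{w}q$ if some run on $w$ leads from $p$, with all clocks equal to $C+1$, to $q$.
- $q$ *accepts* $\sigma$ if there is an accepting run on $\sigma$ from $q$ with all clocks equal to $C+1$.

After a pause, all clocks exceed $C$, and guards cannot distinguish such values. Hence $\mathcal A_\beta$ accepts $x\circ w\circ\sigma$ if and only if it has locations $p,q$ such that
$$x\text{ reaches }p,\qquad p\xrightarrow{w}q,\qquad q\text{ accepts }\sigma.\tag{7}$$
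Likewise, it accepts $x\circ\sigma$ exactly if $x$ reaches one of its locations that accepts $\sigma$. A location $p$ accepts $w\circ\sigma$ exactly if $p\xrightarrow{w}q$ for some $q$ that accepts $\sigma$. So the value $V(\sigma)$, together with the set of locations accepting $\sigma$, is a type map for the paused specification. We use it only to apply Lemma 1.

Let $R$ be the set of pairs, consisting of a location of $\mathcal A_\bot$ and a location of $\mathcal A_\top$, that are reached by a common word. Let $\Lambda$ be the set of locations that accept some word. A *certificate* consists of:

- for each $r\in R$, a value $\beta_r\in\{\bot,\top\}$ and a set $X_r$ of locations containing both components of $r$;
- for each $q\in\Lambda$, a set $Y_q$ of locations containing $q$;
- a set $W$ of pairs of locations, each pair taken from a single automaton.

It must satisfy four conditions.

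1. For each $r$, some nonempty word $x_r$ reaches all locations in $X_r$.
2. For each $q$, some word $\sigma_q$ is accepted by all locations in $Y_q$.
3. Some nonempty word $w$ satisfies $p\xrightarrow{w}p'$ for all $(p,p')\in W$.
4. For all $r$ and $q$, the set $W\cap(X_r\times Y_q)$ contains a pair from an automaton other than $\mathcal A_{\beta_r}$.

We show that the specification is monitorable if and only if a certificate exists.

*From left to right.* By Lemmas 3 and 1, the paused specification has a nonempty deciding prefix $w$. For each $r\in R$ choose $x_r$ reaching both components, and for each $q\in\Lambda$ choose $\sigma_q$ accepted by $q$. Let $X_r$, $Y_q$, and $W$ be the largest sets satisfying conditions 1–3 with these words. Since $x_r\circ w$ is $\circ$-decided, some $\beta_r\in\{\bot,\top\}$ is not the value of any trace $x_r\circ w\circ\sigma$. So $x_r\circ w\circ\sigma_q$ is accepted by an automaton other than $\mathcal A_{\beta_r}$, and (7) gives condition 4.

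*From right to left.* The four conditions, (7), and disjointness of the languages give
$$V(x_r\circ w\circ\sigma_q)\ne\beta_r\qquad\text{for all }r\in R,\ q\in\Lambda.\tag{8}$$
Suppose that $x\circ w$ is not $\circ$-decided for some nonempty $x$. Then both $\mathcal A_\bot$ and $\mathcal A_\top$ have accepting runs on traces of the form $x\circ w\circ\sigma$. Their locations after $x$ form a pair $r\in R$. Let $q\in\Lambda$ be the location of the run of $\mathcal A_{\beta_r}$ after $x\circ w$. By (7), $\mathcal A_{\beta_r}$ accepts $x_r\circ w\circ\sigma_q$, contradicting (8). Thus the paused specification has no nonempty ugly prefix, and hence no ugly prefix. Lemma 3 completes this direction.

*Complexity.* Certificates have polynomial size. Membership in $R$ and $\Lambda$ and conditions 1–3 are reachability or generalized Büchi nonemptiness questions. Each concerns a product of polynomially many copies of the automata, with separate clocks. A vertex of the region graph of such a product has polynomial size. So all certificates can be enumerated and checked in polynomial space.

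*Weak monitorability.* For any choice of words $\sigma_q$ accepted by the locations $q\in\Lambda$, a nonempty $x$ has a continuation $x\circ\sigma$ of value $\beta$ exactly if some $x\circ\sigma_q$ has that value. Hence a nonempty $\circ$-decided prefix exists if and only if there are a value $\beta\in\{\bot,\top\}$, sets $Y_q\ni q$ satisfying condition 2, and a set $X$ of locations reached by a common nonempty word, such that each $X\cap Y_q$ contains a location outside $\mathcal A_\beta$. This too is checkable in polynomial space.

*Hardness.* Take a timed automaton with one initial location and a target location. Give each transition its own letter, ensuring that there are at least two letters, and complete the automaton with a rejecting sink. The result is deterministic and has polynomial size. Let $L_1$ contain the traces on which it visits the target, and let $L_2$ contain those with infinitely many occurrences of a fixed letter. The languages $L_1\cap L_2$ and $L_1\cup L_2$ and their complements have timed Büchi automata of polynomial size. The first is monitorable exactly if the target is unreachable. The second is weakly monitorable exactly if the target is reachable. ∎

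In particular, monitorability is decidable for every real-time logic that is closed under negation and effectively translatable into timed Büchi automata. Without the automaton for the complement, both problems of Theorem 6 are undecidable [16].

## 6 Conclusion

We showed that monitorability has the complexity of satisfiability for LTL, robust LTL, the past and fixpoint extensions of LTL, and MITL. It is also decidable for all complementary pairs of timed Büchi automata. None of the algorithms constructs a monitor.

Several questions remain. We do not know whether Theorem 4 can be improved to polynomial time, or whether complementary Büchi automata for a monitorable property always have a deciding word of polynomial length. Our real-time results use the pointwise semantics and rely on arbitrarily long pauses being possible. They do not cover continuous signals, or monitoring under assumptions that bound the time between events.
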